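\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{qn}{Question}

\begin{document}
\title[The Tate conjecture and abelian schemes]{The Tate conjecture for divisors and abelian schemes over a curve of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every surface over an algebraically closed field of characteristic $p>0$ is dominated by a family of curves of compact type over a complete curve. As a consequence, the Tate conjecture for divisors in characteristic $p$ and the Birch and Swinnerton-Dyer conjecture over function fields both follow from the case of Jacobians with good reduction everywhere. For odd $p$, they follow from the case of abelian schemes over one fixed curve of genus $2$ over $\F_p$.
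\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth variety over a finitely generated field $k$, with separable closure $k_s$, and let $l$ be a prime invertible in $k$. The Tate conjecture for divisors, stated in \cite{tate0} for projective $X$, is the surjectivity of
\begin{equation}\label{eq1}
\Pic(X)\otimes\Q_l\to H^2(X_{k_s},\Q_l(1))^{\operatorname{Gal}(k_s/k)}.
\end{equation}

In characteristic $p$, it suffices to prove it for smooth projective surfaces over $\F_p$. This is due to de Jong and Morrow \cite{morrow} and to Ambrosi \cite{ambrosi}; Kahn \cite{kahn} gave a proof which includes open varieties. Once such a surface is fibred in curves, the conjecture becomes the finiteness of the Tate--Shafarevich group of the Jacobian of the generic fibre \cite{analog,brauer}. That finiteness is equivalent to the conjecture of Birch and Swinnerton-Dyer \cite{kt}.

The Jacobian given by a Lefschetz pencil has in general many places of bad semistable reduction, and no extension of the base removes them. Abelian varieties with good reduction everywhere therefore seem to be a narrow special case. Their theory is simpler and came earlier (compare \cite{bauer} with \cite{kt}), and those of dimension $1$ are all isotrivial.

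We show here that this special case contains the whole problem. For odd $p$ we can even fix the base. Let $B_0$ be the curve of genus $2$ over $\F_p$ with equation $y^2=f(x^2)$, for any one separable cubic $f$ with $f(0)\ne0$. Then \emph{the map \eqref{eq1} is surjective for all smooth varieties over all finitely generated fields of characteristic $p$ if and only if $H^1(B_0,\sA)$ is finite for every abelian scheme $\sA$ over $B_0$} (Theorem \ref{t2}). Over curves of genus $0$ and $1$ this finiteness is known (Remark \ref{r1}), so the first open case is already the general one.

The reason is geometric. By de Jong \cite{dJ}, every surface is dominated by a semistable family of curves over a complete curve. We prove that in characteristic $p$ one can take all the fibres to be of \emph{compact type} (Theorem \ref{t1}). Starting from a Lefschetz pencil $h$, we put $h=z^p$ and consider the new pencil
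\[w=t\,\bigl(z+Q(z^p)\bigr),\]
where $w$ is a function on the original surface and $Q$ is a polynomial. The derivative of this equation in $z$ is $t$, so no new nodes appear. The old nodes are made into base points. The few remaining degenerations are computed by hand, and none of them creates a loop.

Polynomials with constant derivative have been used to remove ramification since Abhyankar \cite{abh}; see Kedlaya \cite{kedlaya} for higher dimensions. The Artin--Schreier tails of Lemma \ref{l2} are of the kind found by Raynaud in the reduction of $p$-cyclic covers \cite{raynaud}. The passage to a single base curve (Lemma \ref{l4}) is due to Bogomolov and Tschinkel \cite{bt}.

These results are reductions. They do not prove the Tate conjecture for any new surface, and they do not touch the questions on characteristic $0$ at the end of \cite{kahn}.

\section{Notations}

We fix a prime $p$ and put $\delta_p=\lfloor p/2\rfloor$. In \S\S\ref{s2}--\ref{s4}, $k$ is an algebraically closed field of characteristic $p$.

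The genus $g$ of an integral curve, or of its function field, is the geometric genus. Let $D$ be a reduced projective curve over $k$, with irreducible components $D_i$, and let $\delta(D,a)$ be the $\delta$-invariant of a point $a$. Then
\begin{equation}\label{eq2}
\sum_i g(D_i)\ge p_a(D)-\sum_a\delta(D,a),
\end{equation}
with equality if $D$ is irreducible. A semistable curve is \emph{of compact type} if its dual graph is a tree. The relative Jacobian of a family of such curves is an abelian scheme \cite[9.2, Ex.~8 and 9.4, Th.~1]{blr}.

Given a place $t_0\in\P^1(k)$ of $k(t)$, we write $R$ for the completed local ring at $t_0$, and $\Omega$ for a completed algebraic closure of its fraction field. The valuation ring of $\Omega$ is $\sO$, and its maximal ideal is $\fm$. In \S\S\ref{s2}--\ref{s4}, a bar denotes reduction modulo $\fm$.

\section{A criterion for good reduction}\label{s2}

Let $C$ be an integral projective curve over $\Omega$. A \emph{component} of $C$ is a valuation of $\Omega(C)$ which extends that of $\Omega$ and whose residue field is transcendental over $k$. (This is a point of type $2$ of the Berkovich curve.) Its \emph{genus} is that of its residue field.

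\begin{lemma}\label{l1}
Suppose that $C$ has distinct components whose genera add up to at least $g(C)$. Then the normalisation of $C$ has reduction of compact type.
\end{lemma}

\begin{proof}
Take a semistable model of the normalisation. Let $g_i$ be the genera of the irreducible components of its special fibre, and $\Gamma$ the dual graph. Then $g(C)=\sum g_i+b_1(\Gamma)$. Any other component of $C$ lies in the formal fibre of a closed point. That fibre is an open disc or an open annulus \cite[Prop.~2.2 and 2.3]{bl}, so the component has genus $0$. Hence $\sum g_i\ge g(C)$ and $b_1(\Gamma)=0$.
\end{proof}

We shall find components in two ways. Let $\sD$ be a flat projective curve over $R$ with $\sD_\Omega=C$.

First, an irreducible component of multiplicity $1$ of the special fibre gives a component of $C$ of the same genus.

Second, let $a$ be a closed point with $\hat\sO_{\sD,a}=R[[x,z]]/(F)$. Its formal fibre is the curve $F=0$ in the open unit bidisc. Express $(x,z)$ in new variables $(X,Z)$ by an invertible affine substitution whose coefficients lie in $\fm$. Suppose that $F$ becomes a constant times a series $F_1\in\sO\langle X,Z\rangle$ with $\bar F_1$ irreducible. Then the affinoid $F_1=0$ has reduction $\bar F_1=0$. Its supremum norm is a component of $C$ centred at $a$, with the genus of the curve $\bar F_1=0$.

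\section{A local computation}\label{s3}

Put $e=1$ if $p$ is odd and $e=2$ if $p=2$. This is the least possible order of $dh$ at a ramification point of a function $h$ on a smooth curve.

\begin{lemma}\label{l2}
Let $F=W(x,z^p)-cz^n$, with $W\in R[[x,h]]$ and $c\in R$. Assume that:
\begin{itemize}
\item[(i)] $\bar W=0$ is a smooth germ at the origin, on which $dh$ vanishes to order exactly $e$;
\item[(ii)] either $n=1$ and $\bar c=0$, or $n\ge p+2$;
\item[(iii)] the curve $F=0$ in the open unit bidisc over $\Omega$ is smooth.
\end{itemize}
Then the singularity $\bar F=0$ has $\delta$-invariant $\delta_p$, and the curve $F=0$ contains a component of genus $\delta_p$.
\end{lemma}

\begin{proof}
By (i), $\bar W$ is a unit times $h-\eta_2x^2-\eta_3x^3-\cdots$, where $\eta_2\ne0$ if $p$ is odd and $\eta_3\ne0$ if $p=2$.

a) Suppose $p$ odd. By the formal Morse lemma with parameters, we may change the coordinate $x$ so that $W=x^2-\psi(h)$, where $\psi\in R[[h]]$ and $\bar\psi$ has order $1$. Then
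\[F=x^2-\varphi(z),\qquad \varphi(z)=\psi(z^p)+cz^n.\]
By (ii), $\bar\varphi$ has order $p$. So the singularity is of type $A_{p-1}$, and its $\delta$-invariant is $\delta_p$.

Choose a root $z_0\in\fm$ of $\varphi$ and write $\varphi(z_0+Z)=\sum_{i\ge1}a_iZ^i$. The coefficient $a_p$ is a unit. The series $\psi(z^p)$ contributes only to exponents divisible by $p$, so $a_1,\dots,a_{p-1}$ are the coefficients of $c(z_0+Z)^n$. We have $a_1\in\fm$, and $a_1\ne0$ by (iii). Choose $\beta$ with $\beta^{p-1}=a_1$. We claim that
\[|a_i\beta^i|<|\beta|^p\qquad\text{for } i\ne1,p.\]
This is clear if $i>p$ or if $n=1$. Otherwise, $a_1=ncz_0^{n-1}\ne0$ shows that $z_0\ne0$ and $p\nmid n$. Hence $|a_i|\le|a_1|\,|z_0|^{1-i}$ for $1<i<p$. Moreover $|\beta|^{p-1}\le|z_0|^{n-1}<|z_0|^{p-1}$. Therefore
\[|a_i\beta^i|\le|a_1\beta|\,|\beta/z_0|^{i-1}<|\beta|^p,\]
as claimed. The substitution $z=z_0+\beta Z$, $x=\beta^{p/2}X$ now gives the reduction $X^2=\bar a_pZ^p+Z$, of genus $(p-1)/2$.

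b) Suppose $p=2$. The derivative $\partial_zF$ does not involve $x$, so $\partial_x\partial_zF=0$. Since $\partial_x^2=\partial_z^2=0$ in characteristic $2$, the mixed derivative of $F$ vanishes in every system of affine coordinates.

Use the coordinates $x$ and $y=z+\sqrt{\eta_2}\,x$, with weights $2$ and $3$. Up to a nonzero constant, $\bar F$ is $y^2+\eta_3x^3$ plus terms of weight $>6$. This is an ordinary cusp, with $\delta$-invariant $1$.

We look for a flex. Let $f_0,f_1,f_2\in R[[x,y,s]]$ be the coefficients of $1,\xi,\xi^2$ in $F(x+\xi,y+s\xi)$. If $s$ has weight $1$, the initial forms of the $\bar f_i$ are proportional to
\[y^2+\eta_3x^3,\qquad \eta_3x^2,\qquad s^2+\eta_3x.\]
They vanish together only at the origin. So $R[[x,y,s]]/(f_0,f_1,f_2)$ is finite over $R$. It has dimension at least $1$, hence the $f_i$ have a common zero $(x_0,y_0,s_0)$ with coordinates in $\fm$.

Replace $(x,y)$ by $(x_0+x,\ y_0+s_0x+y)$. The coefficients of $1$, $x$ and $x^2$ in $F$ then vanish by construction, and that of $xy$ vanishes with the mixed derivative. Thus
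\[F=by+b_2y^2+b_3x^3+(\text{terms of weight}>6).\]
Here $b_2$ and $b_3$ are units, $b\in\fm$, and $b\ne0$ by (iii). The substitution $y=bY$, $x=b^{2/3}X$ gives the reduction $Y+\bar b_2Y^2+\bar b_3X^3=0$, of genus $1$.
\end{proof}

\section{Passage to curves of compact type}\label{s4}

Let $X$ be a smooth projective connected surface over $k$. Choose a very ample divisor $A$ and a Lefschetz pencil in $|3A|$; one exists in every characteristic \cite[Th.~2.5.2]{katz}.

Its members are irreducible. Indeed, suppose that one of them is $D_1+D_2$, and put $d_i=A\cdot D_i\ge1$. The Hodge index theorem gives $D_1\cdot D_2\ge3d_1d_2/(d_1+d_2)>1$. This is impossible for a curve whose only singularity is one node.

Blowing up the base points, we get a fibration $h:S\to\P^1$, with irreducible fibres of arithmetic genus $\gamma$. We may suppose that $H=h^{-1}(\infty)$ is smooth. Let $a_1,\dots,a_\nu$ be the nodes of the fibres; the values $h(a_i)$ are distinct. Let $\Sigma$ be one of the exceptional curves. It is a section of $h$, so it contains no $a_i$.

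We have $(\Sigma+H)^2=1$ and $(\Sigma+H)\cdot\Sigma=0$. As the fibres are irreducible, $\Sigma+H$ is positive on every other curve. By Nakai's criterion, it is the pull-back of an ample divisor on the surface obtained by contracting $\Sigma$. We can therefore choose an integer $m\ge\max(3,\nu)$, \emph{prime to $p$}, such that
\[L=\sO_S(m\Sigma+mH)\]
is generated by its sections, and such that for every $a\in S-\Sigma$ these sections have arbitrary $3$-jets along $\{a,a_1,\dots,a_\nu\}$. We view sections of $L$ as rational functions on $S$.

Choose a monic polynomial $Q$ of degree $m$ with $Q(h(a_i))=-h(a_i)^{1/p}$ for all $i$. Then $Q(h)$ is a section of $L$. Put
\[P(z)=z+Q(z^p).\]
Since $P'=1$, this polynomial has $pm$ simple roots. The $h(a_i)^{1/p}$ are among them.

Say that a curve on $S$ is \emph{simple} at one of its points if it is smooth there, and the restriction of $dh$ to it vanishes there to order at most $e$. At points of $H$, use $1/h$ in place of $h$.

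\begin{lemma}\label{l3}
There is a section $w$ of $L$ such that the zero divisors $G_t$ of the sections $w-tQ(h)$, for $t\in k$, have the following properties.
\begin{itemize}
\item[a)] They are disjoint from $\Sigma$.
\item[b)] $G_0$ passes through each $a_i$, is smooth there, and is tangent to neither branch of the fibre.
\item[c)] $G_0$ is irreducible, and simple at all its points.
\item[d)] Every $G_t$ is simple at its points on $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $w$ general among the sections vanishing at the $a_i$. The bundle $L$ is trivial on $\Sigma$ and the section $Q(h)$ vanishes there. Some section vanishing at the $a_i$ is nonzero on $\Sigma$ (enlarge $m$ if necessary), whence a).

Near $a_i$, write $h-h(a_i)=xy$. A general curve through $a_i$ has an equation $y=\alpha x+\alpha'x^2+\cdots$ with $\alpha\alpha'\ne0$. This gives b), and simplicity at $a_i$.

Let $a$ be any other point outside $\Sigma$. Take local coordinates $(x,h)$ centred at $a$, and write a section as $\sum c_{ij}x^ih^j$. Its divisor passes through $a$ without being simple exactly when $c_{00}=c_{10}=0$ and
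\[c_{01}c_{20}=0\quad(p\text{ odd}),\qquad c_{01}(c_{01}c_{30}-c_{11}c_{20})=0\quad(p=2).\]
This is a condition of codimension $3$ on the $3$-jet. The point $a$ in c), and the pair $(a,t)$ in d), vary in dimension $2$. So a general $w$ meets none of these conditions. Finally $G_0$ is smooth, and it is connected because it is ample on the contracted surface.
\end{proof}

Let $S'\to\P^1$ be the base change of $h$ by the map $z\mapsto z^p$. The projection $\rho:S'\to S$ is a finite flat homeomorphism of degree $p$, and $h=z^p$ on $S'$. The surface $S'$ is an integral local complete intersection, smooth away from the $a_i$. Write $\Sigma'$ and $H'$ for its section and its fibre at infinity.

Both $w$ and $P(z)$ are sections of $L'=\rho^*L$. They define a pencil
\[D_t:\quad w=tP(z),\]
which is a flat family of curves over $\P^1$.

\begin{prop}\label{p1}
The generic member of this pencil is geometrically integral. At every place $t_0$ of $k(t)$, its normalisation over $\Omega$ has reduction of compact type.
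\end{prop}

\begin{proof}
We compute the genus, and then account for all of it at each place.

1) \emph{Local equations.} For $t\ne\infty$, the curve $D_t$ misses $\Sigma'$. Consider a point $a\notin\Sigma$ other than the $a_i$, with a local coordinate $x$ along the fibres.

If $a\notin H$, centre $h$ and $z$ at $a$. The equation of $D_t$ is
\begin{equation}\label{eq3}
W(x,z^p)-tz=0,
\end{equation}
where $W$ is the expansion of the function $w-tQ(h)-tz(a)$.

If $a\in H$, replace $h$ and $z$ by their inverses. The equation is
\begin{equation}\label{eq4}
W(x,z^p)-tz^{pm-1}=0,
\end{equation}
where $W$ is the expansion of $(w-tQ(h))/h^m$, a local equation of $G_t$.

At $a_i$, take coordinates $(x,y)$ on $S$ with $y=w$, and centre $h$ and $z$ there. The quadratic part $q$ of $h(x,y)$ has two distinct linear factors, and $q(x,0)\ne0$ by Lemma \ref{l3}~b). In the centred coordinate, $P=z+O(z^p)$. The equation is
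\begin{equation}\label{eq5}
h(x,tP)-z^p=0.
\end{equation}
Its quadratic part is $q(x,tz)$ if $p$ is odd, and $q(x,tz)-z^2$ if $p=2$. For $t\ne0$ this has two distinct factors in both cases, so $a_i$ is a node of $D_t$.

2) \emph{The generic member.} For $t\ne0$, the curve \eqref{eq3} is smooth, as its derivative in $z$ is $-t$. For $t=0$, it is singular only where $h|_{G_0}$ ramifies. The curve \eqref{eq4} is singular at a point of $H'$ only if that point is critical for the function $w/h^m$ on $H$, with critical value $t$. This function has a pole of order $m$, prime to $p$, so it has finitely many critical points.

It follows that every $D_t$ with $t\ne\infty$ has isolated singularities, hence is reduced. The only singularities of the geometric generic member are its $\nu$ nodes. The curve $D_0$ is homeomorphic to $G_0$, so it is integral. Geometric integrality is an open condition in proper flat families, so the generic member is geometrically integral. Let $C$ be its base change to $\Omega$.

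We have $\omega_{S'}=\rho^*\omega_{S/\P^1}(-2H')$. Also $\omega_{S/\P^1}\cdot\Sigma=1$, $\omega_{S/\P^1}\cdot H=2\gamma-2$, $L'^2=pm^2$ and $L'\cdot H'=m$. By adjunction and \eqref{eq2}, the arithmetic genus $p_a$ of the $D_t$ and the genus of $C$ are given by
\begin{equation}\label{eq6}
2p_a-2=pm^2+pm(2\gamma-1)-2m,\qquad g(C)=p_a-\nu.
\end{equation}

3) \emph{The places $t_0\ne\infty$.} We show that at each singular point $a$ of $D_{t_0}$ there is centred a component of $C$ of genus
\[\delta(D_{t_0},a)\ \text{ if $a$ is not an $a_i$},\qquad \delta(D_{t_0},a)-1\ \text{ if it is},\]
whenever this number is positive. Adding the irreducible components of $D_{t_0}$ and using \eqref{eq2}, we get a total genus of at least $p_a-\nu$. Lemma \ref{l1} then applies.

Suppose that $a$ is not an $a_i$. By 2), either $t_0=0$ and the equation is \eqref{eq3}, or $a\in H$ and it is \eqref{eq4}. In both cases $\bar W$ is an equation of $G_{t_0}$, and $\partial_x\bar W$ vanishes at $a$. By Lemma \ref{l3} c) and d), hypothesis (i) of Lemma \ref{l2} holds. Hypothesis (ii) holds with $c=t$, because $pm-1\ge p+2$. Hypothesis (iii) was checked in 2). That lemma gives the required component.

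Suppose that $a=a_i$. If $t_0\ne0$, it is a node and there is nothing to prove. If $t_0=0$, the singularity is $z^p=h(x,0)$. By Lemma \ref{l3} b) and c), it is of type $A_{p-1}$ for $p$ odd and an ordinary cusp for $p=2$. Its $\delta$-invariant is $\delta_p$, so we may assume $p$ odd.

By the Morse lemma we can change $x$ so that $h=x^2-y^2v(y)$, with $v$ a unit. Then \eqref{eq5} reads
\[x^2=z^p+t^2z^2u,\qquad u\in R[[z]]^*.\]
Choose $\beta$ with $\beta^{p-2}=t^2$, and put $z=\beta Z$, $x=\beta^{p/2}X$. The reduction is $X^2=Z^2(Z^{p-2}+u_0)$ with $u_0\in k^*$. Its genus is $(p-3)/2=\delta_p-1$, as required.

4) \emph{The place $t_0=\infty$.} The special fibre is the divisor of the section $P$:
\[D_\infty=m\Sigma'+\sum_{P(c)=0}z^{-1}(c).\]
The $pm$ fibres in this sum have multiplicity $1$, and they include all the singular fibres of $S'\to\P^1$. They give components of total genus $pm\gamma-\nu$.

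Extend the Gauss valuation of $\Omega(z)$ to $\Omega(C)$. This is one more component. The residue of $z$ is transcendental, so it is centred at the generic point of $\Sigma'$. Let $y\in k(S)$ be a uniformiser along $\Sigma$, and put $w_0=y^mw$. Then
\[\dv(w_0)=G_0+m(\dv(y)-\Sigma-H).\]
So $w_0$ is a unit at the generic point of $\Sigma'$. As $G_0$ misses $\Sigma$, the divisor of $w_0|_{\Sigma'}$ is divisible by $m$.

On $C$ we have $(t^{1/m}y)^m=w_0/P$. The residue field of our component therefore contains the function field of the curve
\[Y^m=w_0|_{\Sigma'}/P(z).\]
This is a tame cyclic cover of $\P^1$ of degree $m$. It is totally ramified at the $pm$ roots of $P$ and unramified elsewhere, so its genus $g'$ satisfies
\[2g'-2=pm(m-1)-2m.\]
Comparing with \eqref{eq6}, we find $(pm\gamma-\nu)+g'=p_a-\nu=g(C)$. We conclude again by Lemma \ref{l1}.
\end{proof}

\begin{thm}\label{t1}
Let $X$ be an integral surface over an algebraically closed field $k$ of characteristic $p>0$. There exist a smooth projective connected curve $B$, a smooth projective surface $Y$, a dominant rational map $Y\dashrightarrow X$, and a semistable fibration $Y\to B$ with smooth generic fibre, all of whose fibres are of compact type. In particular, $\Pic^0_{Y/B}$ is an abelian scheme over $B$.
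\end{thm}

\begin{proof}
By resolution of singularities, we may take $X$ smooth and projective. Consider the pencil of Proposition \ref{p1}. There is a finite extension $K=k(B)$ of $k(t)$ over which the normalisation of its geometric generic member is defined and has semistable reduction everywhere. Let $Y\to B$ be the minimal regular model. Its function field contains $k(S')$, hence $k(X)$. Its fibres are of compact type by Proposition \ref{p1}.
\end{proof}

\section{Change of base curve}\label{s5}

When $p$ is odd, fix a smooth projective geometrically connected curve $B_0$ over $\F_p$ which, over $\bar\F_p$, is a ramified double cover of an elliptic curve $E$. The curve $y^2=f(x^2)$ of the introduction is one. We recall the argument of \cite{bt} in this case.

\begin{lemma}\label{l4}
For $p$ odd, every smooth projective connected curve $B$ over $\bar\F_p$ is dominated by a connected finite \'etale cover of $B_0\otimes\bar\F_p$.
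\end{lemma}

\begin{proof}
We work over $\bar\F_p$, and take a branch point of $B_0\to E$ as origin of $E$. There is a separable map $B\to\P^1$ with ramification indices at most $2$ \cite[Prop.~8.1]{fulton}. Choose a separable map $E\to\P^1$, and let $B_1$ be a component of the normalisation of $B\times_{\P^1}E$. The map $B_1\to E$ is separable, with ramification indices at most $2$.

Its branch points lie in $E(\F_q)$ for some $q$. Compose it with the \'etale isogeny $1-\mathrm{Frob}_q$, which kills $E(\F_q)$. The new map $B_1\to E$ is \'etale outside the origin, and its ramification indices are still at most $2$. By Abhyankar's lemma, any component of the normalisation of $B_1\times_EB_0$ is \'etale over $B_0$. It dominates $B$.
\end{proof}

As in \cite{kahn}, write $T(X)$ for the surjectivity of \eqref{eq1}, with a fixed $l\ne p$. For an abelian variety $A$ over a global field of characteristic $p$, the conjecture of Birch and Swinnerton-Dyer is equivalent to the finiteness of $\Sha(A)$ \cite{kt}. If $A$ extends to an abelian scheme $\sA$ over the complete curve $B$, then $\Sha(A)=H^1(B,\sA)$ \cite[II, Lemma 5.5]{adt}.

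\begin{thm}\label{t2}
For every prime $p$, the following statements are equivalent.
\begin{itemize}
\item[a)] $T(X)$ holds for every smooth variety $X$ over every finitely generated field of characteristic $p$.
\item[b)] The Birch and Swinnerton-Dyer conjecture holds for every abelian variety over every global field of characteristic $p$.
\item[c)] It holds for those Jacobians over such fields which have good reduction everywhere.
\end{itemize}
If $p$ is odd, they are also equivalent to:
\begin{itemize}
\item[d)] $H^1(B_0,\sA)$ is finite for every principally polarised abelian scheme $\sA$ over $B_0$.
\end{itemize}
\end{thm}

\begin{proof}
For a) $\Rightarrow$ b), see \cite[Remarque 1]{kahn}. Clearly b) implies c) and d).

Assume c) or d). By \cite[Th\'eor\`eme 2]{kahn}, it is enough to prove $T(X)$ for a smooth projective surface over $\F_p$. We may take $X$ connected, regard it over its field of constants, and replace that field by a finite extension \cite[proof of Proposition 3]{kahn}.

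Apply Theorem \ref{t1} over $\bar\F_p$. In case d), use Lemma \ref{l4} to replace $B$ by a curve which is \'etale over $B_0$, and replace $Y$ by the minimal regular model of its base change. The fibres remain of compact type. The fibration $Y\to B$, the map $Y\dashrightarrow X$ and the cover $B\to B_0$ are all defined over some finite field $\F_q$, over which we now work. Put $\sJ=\Pic^0_{Y/B}$.

The group $H^1(B,\sJ)$ is finite. In case c), this is the hypothesis. In case d), the map $B\to B_0$ is a finite \'etale morphism of $\F_p$-schemes. The Weil restriction $\sA$ of $\sJ$ along it is a principally polarised abelian scheme over $B_0$, and $H^1(B,\sJ)=H^1(B_0,\sA)$.

By the theorem of Artin and Grothendieck \cite[\S4]{brauer}, $\Br(Y)$ is then finite. This implies $T(Y)$ \cite[Th.~5.2]{analog}. Since $Y$ dominates $X$, we get $T(X)$ \cite[Th.~5.2]{tate}.
\end{proof}

\begin{rem}\label{r1}
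The analogue of d) is true for a base curve of genus at most $1$. The geometric fundamental group of such a curve is abelian. The geometric monodromy group of $V_l\sA$ has semisimple identity component \cite[1.3.9 and 3.4.12]{weilII}, so it is finite. Hence $\sA$ becomes isogenous to a constant abelian scheme over a finite cover \cite[Th.~2.1]{oort}, and Milne's finiteness theorem \cite{milne} applies. On the other hand, for $p\ge5$ the conclusion of Lemma \ref{l4} holds for every hyperelliptic curve \cite{bt}. For such $p$, any curve of genus $2$ over $\F_p$ can serve as $B_0$.
\end{rem}

\begin{rem}\label{r2}
The same reduction applies to the semisimplicity of Frobenius on $H^2$ over finite fields. Let a bar now denote extension of scalars to $\bar\F_p$. In $H^2(\bar Y,\Q_l(1))$, an ample class and the components of the fibres span a nondegenerate subspace, on which Frobenius has finite order. Its orthogonal complement is $H^1(\bar B,V_l\sJ)$. Also, $H^2(\bar X)$ embeds in the cohomology of a blow-up of $\bar Y$. So, for $p$ odd, semisimplicity on all the groups $H^1(\bar B_0,V_l\sA)$ implies it on $H^2$ of every smooth projective surface. The weak Lefschetz theorem extends this to all dimensions.
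\end{rem}

The reducible fibres of $Y\to B$ are built into our construction, and so is the use of Frobenius. This leaves two questions.

\begin{qn}
Is every surface over $\bar\F_p$ dominated by a family of \emph{smooth} projective curves over a complete curve?
\end{qn}

\begin{qn}
Does Theorem \ref{t1} hold in characteristic $0$?
\end{qn}

\end{document}
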